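\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{setup}[theorem]{Set-up}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\fX}{{\mathfrak X}}
\newcommand{\sB}{{\mathcal B}}
\newcommand{\sD}{{\mathcal D}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sJ}{{\mathcal J}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\p}{\partial}
\newcommand{\Mod}{{\rm Mod}}
\newcommand{\id}{{\rm id}}
\newcommand{\pr}{{\rm pr}}

\title{A Lefschetz theorem for the formal principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

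\begin{document}

\begin{abstract}
Let $Y$ be a projective submanifold of dimension at least two in a complex manifold $X$, and let $A$ be an ample divisor on $Y$. We prove that $Y\subset X$ satisfies the formal principle with convergence if and only if $A\subset X$ does, and likewise for the formal principle with approximation. Nothing is assumed about the normal bundle or the deformations of $Y$. More precisely, the complex manifolds realizing an abstract formal neighborhood of $Y$ correspond bijectively to those realizing its completion along $A$. A version for singular $Y$ reduces the existence and the uniqueness of such realizations, for every projective variety, to the case of curves. As applications, we obtain the formal principle with convergence for every line, free or not, on every smooth hypersurface of degree less than $n$ in $\BP^{n+1}$, $n\geq 4$, and for rational curves of arbitrarily negative normal degree. The main step is a nonlinear Hartogs theorem for formal neighborhoods of affine manifolds.
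\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s.intro}

For an analytic subset $Y$ of a complex manifold $X$, let $Y_k$ be the subspace defined by $I_Y^{k+1}$ and let $(Y/X)_\infty$ be the formal neighborhood. We study the following two properties.

\begin{definition}\label{d.FP}
A compact analytic subset $Y\subset X$ satisfies {\em the formal principle with convergence} if every isomorphism $\phi:(Y/X)_\infty\to (Y'/X')_\infty$, where $X'$ is any complex manifold, is induced by a biholomorphic map between neighborhoods of $Y$ and $Y'$. It satisfies {\em the formal principle with approximation} if, for every such $\phi$ and every $k$, some biholomorphic map between neighborhoods agrees with $\phi$ on $Y_k$.
\end{definition}

Either property implies the usual formal principle, which says that the formal neighborhood determines the germ. The subject began with the theorems of Grauert \cite{G62} and Hironaka--Rossi \cite{HR} on exceptional sets. Normal bundles with enough positivity were treated by Griffiths \cite{Gf}, Commichau--Grauert \cite{CG} and Hirschowitz \cite{Hi}. For flat normal bundles the answer involves small divisors and can be negative; see \cite{Ar}, \cite{GS} and \cite{FT}.

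Hwang \cite{Hw} reached semipositive normal bundles by applying Cartan's equivalence method to the deformations of the submanifold. Hong and Hwang \cite{HH} then proved convergence for general members of bracket-generating families satisfying two nondegeneracy conditions. Their Corollary 1.9 contains the following case.

\begin{theorem}\label{t.HH}
Let $X\subset\BP^{n+1}$, $n\geq4$, be a smooth hypersurface of degree less than $n$. Then the formal principle with convergence holds for a general line on $X$.
\end{theorem}

These results rest on the curvature of the normal bundle, on Diophantine estimates, or on deformations that fill an open subset of $X$. We prove a comparison theorem which needs none of these. It also covers the second classical problem of the subject, namely, whether an abstract formal neighborhood comes from a complex manifold at all (see \cite{Ks} for convex and concave normal bundles). The following language treats the two problems together.

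\begin{definition}\label{d.model}
A {\em formal manifold} $\fX$ is a Hausdorff $\C$-ringed space locally isomorphic to the formal neighborhood of an analytic subset of a complex manifold. Its underlying reduced complex space $Y$ is its {\em support}. A {\em model} of $\fX$ is an isomorphism $\phi:\fX\to(Y'/X')_\infty$, where $Y'$ is a locally closed analytic subset of a complex manifold $X'$. Two models $\phi_1,\phi_2$ are {\em equivalent} if $\phi_2\circ\phi_1^{-1}$ is convergent. We write $\Mod(\fX)$ for the set of equivalence classes.
\end{definition}

Thus $Y\subset X$ satisfies the formal principle with convergence exactly when $\Mod((Y/X)_\infty)$ has one element. Our hypothesis is that of the classical Lefschetz hyperplane theorem.

\begin{setup}\label{set.L}
Let $\fX$ be a formal manifold whose support $Y$ is a projective variety, possibly singular or reducible. Let $A\subset Y$ be the zero set of a section of an ample line bundle on $Y$. Assume that $\Omega:=Y\setminus A$ is nonsingular and that all its components have dimension at least $2$. Denote by $(A/\fX)_\infty$ the completion of $\fX$ along $A$.
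\end{setup}

The line bundle is not required to extend beyond $Y$. Here is the main result.

\begin{theorem}\label{t.main}
In Set-up \ref{set.L}, the restriction map
$$\Mod(\fX)\longrightarrow \Mod((A/\fX)_\infty)$$
is bijective. In particular,
\begin{itemize}
\item[(i)] $\fX$ has a model if and only if $(A/\fX)_\infty$ has a model; and
\item[(ii)] when $\fX=(Y/X)_\infty$, the formal principle with convergence holds for $Y\subset X$ if and only if it holds for $A\subset X$.
\end{itemize}
\end{theorem}

Injectivity is a maximum principle. The substance is surjectivity. We are given a complex manifold only near $A$, together with a possibly divergent identification of its formal neighborhood, and we must enlarge it to a manifold containing all of $Y$. Iterating the theorem gives the following.

\begin{corollary}\label{c.curve}
Every projective variety $Y$ contains an algebraic subset $C$ with $\dim C\leq1$ such that $\Mod(\fX)\to\Mod((C/\fX)_\infty)$ is bijective for every formal manifold $\fX$ with support $Y$. If $Y$ is a connected manifold of positive dimension, we may take for $C$ a general complete intersection curve.
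\end{corollary}

So both convergence problems, for all projective varieties and all normal bundles, are problems about curves. The weaker property in Definition \ref{d.FP} behaves in the same way for submanifolds.

\begin{theorem}\label{t.approx}
Let $Y\subset X$ be a connected projective submanifold with $\dim Y\geq2$, and let $A$ be the support of an ample effective divisor on $Y$. Then $Y\subset X$ satisfies the formal principle with approximation if and only if $A\subset X$ does.
\end{theorem}

Passing from one ample divisor up to $Y$ and then down to another, we can compare curves whose neighborhoods have little in common. In Example \ref{ex.negative}, this gives the formal principle with convergence for rational curves with normal bundle $\sO(2)\oplus\sO(-c)$, for any $c\geq1$. Their deformations stay inside a surface and their neighborhoods carry nonconstant plurisubharmonic functions. The same idea gives an invariance under deformation.

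\begin{theorem}\label{t.family}
Let $S\to B$ be a smooth projective family of connected curves over a connected smooth projective curve, with a section $\sigma\subset S$. Let $f:S\to X$ be a holomorphic map to a complex manifold which embeds every fiber and sends $\sigma$ to a point. If the image of one fiber satisfies the formal principle with convergence, then so does the image of every fiber.
\end{theorem}

The curves here may be obstructed, and they need not belong to a family covering $X$. As a consequence, the word `general' can be removed from Theorem \ref{t.HH}.

\begin{corollary}\label{c.lines}
Let $X\subset\BP^{n+1}$, $n\geq4$, be a smooth hypersurface of degree less than $n$. Then every line on $X$, and every linear subspace of positive dimension in $X$, satisfies the formal principle with convergence.
\end{corollary}

We do not determine which curves satisfy the formal principle. For instance, we do not know whether convergence holds for every curve in a projective manifold along which all formal rational functions are algebraic.

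\medskip
Let us outline the proof of surjectivity in Theorem \ref{t.main}. First, a model along $A$ converges in the directions of $Y$, and so does each of its transversal jets. To see this, we use Douady spaces, as Hirschowitz did in \cite{Hi}, to produce a differential system of finite type, in the spirit of \cite{HH}. This yields a model over the complement of a compact subset of $\Omega$.

Second, we fill in this compact set. We construct a formal family of maps $\Omega\to\fX$ which moves $\Omega$ in all directions, normalized by a condition on Laurent coefficients. Outside a compact set, the normalized family solves a fixed point equation in a Banach space. It therefore converges there, and it provides the missing chart. This is a nonlinear Birkhoff factorization. It is related to Kodaira's power series method \cite{Kd} and to Savel'ev's theorem \cite{Sa} on rational curves of self-intersection zero.

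Lefschetz theorems for sheaves and maps defined on $Y$ itself go back to Grothendieck \cite{Gt}; see also Litt \cite{Li}. They concern one infinitesimal neighborhood of $Y$ at a time, and so do not address convergence transversal to $Y$.

\medskip
Section \ref{s.prelim} contains preliminaries and the proof of injectivity. Sections \ref{s.near} and \ref{s.Hartogs} carry out the two steps above. Theorem \ref{t.approx} is proved in Section \ref{s.approx}, and Theorem \ref{t.family} in Section \ref{s.family}. Examples are given in Section \ref{s.examples}.

\section{Formal manifolds: Preliminaries}\label{s.prelim}

\subsection{Formal maps}

Let $\fX$ be a formal manifold with support $Y$ and infinitesimal neighborhoods $Y_k$. A {\em formal map} from $\fX$ to a complex manifold $Z$ is a compatible sequence of holomorphic maps $Y_k\to Z$. In a chart, it has a Taylor series at each point of $Y$. We use the following elementary facts without further comment.

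\begin{itemize}
\item[(a)] Two formal maps with the same Taylor series at $y\in Y$ agree near $y$. Indeed, every partial derivative of their difference restricts to a holomorphic function on $Y$ with zero germ at $y$, and so vanishes on all irreducible components through $y$ in the chart.
\item[(b)] We say that a formal map on $(Y/X)_\infty$ {\em converges at} $y$ if its Taylor series at $y$ converges. By (a), it is then induced by a holomorphic map near $y$. If it converges at all points of $Y$, it is induced by a holomorphic map on a neighborhood of $Y$.
\item[(c)] A morphism of formal manifolds which is biholomorphic on the supports and has invertible differential is an isomorphism, as one checks on completed local rings. Hence a formal map $\fX\to Z$ with invertible differential which sends $Y$ homeomorphically onto its image is a model.
\item[(d)] Let $F$ be a vector bundle on a manifold $O$ and let $t=(t_1,\dots,t_a)$. A series $\sum u_\alpha t^\alpha\in H^0(O,F)[[t]]$ converges at all points of $O$ if and only if, for each compact $K\subset O$, there is a constant $M$ with $\sup_K|u_\alpha|\leq M^{|\alpha|+1}$ for all $\alpha$.
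\end{itemize}

The next lemma is standard; see \cite{CI} for nonsingular $Y$.

\begin{lemma}\label{l.glue}
Suppose that $Y$ is compact and is covered by open sets $U_i$ carrying models $\phi_i$ of $\fX|_{U_i}$ which are equivalent on the overlaps. Then $\fX$ has a model which is equivalent to $\phi_i$ on each $U_i$.
\end{lemma}

\begin{proof}
By induction on the size of a finite subcover, it suffices to take compact sets $K_i\subset U_i$ for $i=1,2$, and to construct the model over a neighborhood of $K_1\cup K_2$. Regard $U_i$ as a closed analytic subset of the manifold $X_i$ of its model. Choose open sets $K_i\subset U_i'\Subset U_i$ and put $\Sigma=\overline{U_1'}\cap\overline{U_2'}$.

The transition map gives a biholomorphic map $\tau:O_1\to O_2$ between neighborhoods of $\Sigma$ in $X_1$ and $X_2$, which sends $O_1\cap U_1$ identically onto $O_2\cap U_2$. Choose an open set $\Sigma\subset O\Subset O_1$ and put $W_i=X_i\setminus(U_i\setminus U_i')$. Glue $W_1$ to $W_2$ by $\tau$ along $O\cap W_1\cap\tau^{-1}(W_2)$. We obtain a possibly non-Hausdorff manifold $W$ containing $U_1'\cup U_2'$.

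If $y_1\in U_1'$ and $y_2\in U_2'$ cannot be separated in $W$, there are $x_j\in O$ with $x_j\to y_1$ and $\tau(x_j)\to y_2$. Then $y_1\in O_1$ and $y_2=\tau(y_1)=y_1$. The diagonal of $W$ is locally closed, so the inseparable pairs of distinct points form a closed subset of $W\times W$. This subset misses the compact set $(K_1\cup K_2)^2$. Thus $K_1\cup K_2$ has a Hausdorff neighborhood in $W$.
\end{proof}

\subsection{Exponential maps}

\begin{definition}\label{d.exp}
Suppose that the support of $\fX$ is a manifold $O$, and put $E=T\fX|_O$. An {\em exponential map} is a morphism $e:(O/E)_\infty\to\fX$ which is the identity on the zero section $O$ and whose derivative along each fiber $E_y$ is the identity of $E_y$.
\end{definition}

\begin{lemma}\label{l.exp}
In Definition \ref{d.exp}, assume that $O$ is Stein.
\begin{itemize}
\item[(i)] An exponential map $e$ exists. If $\fX=(O/X)_\infty$, it can be chosen convergent.
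\item[(ii)] Let $F$ be a vector bundle on $O$ and let $G:(O/F)_\infty\to\fX$ be the identity on $O$. Then $G=e\circ u$ for a unique series $u=\sum_{k\geq1}u_k$ with $u_k\in H^0(O,S^kF^*\otimes E)$. If $e$ is convergent, then $G$ and $u$ converge at the same points of $O$.
\end{itemize}
\end{lemma}

\begin{proof}
In a chart, $(y,v)\mapsto y+v$ is an exponential map. The extensions of an exponential map from order $k$ to order $k+1$ form a torsor under $S^{k+1}E^*\otimes E$, which has a section by Cartan's Theorem B. If $O\subset X$, then $O$ has a Stein neighborhood by Siu's theorem \cite{Si}. This neighborhood carries a holomorphic affine connection, whose geodesics give a convergent $e$. Part (ii) is the inverse function theorem with parameters, in its formal and its holomorphic versions.
\end{proof}

\subsection{A maximum principle}

\begin{lemma}\label{l.max}
In Set-up \ref{set.L}, suppose that $\fX=(Y/X)_\infty$. If a formal map $\psi:\fX\to Z$ converges at all points of $A$, then it converges at all points of $Y$.
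\end{lemma}

\begin{proof}
The manifold $\Omega$ is affine, hence Stein. Let $e$ be a convergent exponential map for $\Omega\subset X$ and let $\xi_1,\dots,\xi_a$ generate $TX|_\Omega$. The map $G(y,t)=e(\sum t_j\xi_j(y))$ is a submersion along $\Omega\times\{0\}$.

Embed $\Omega$ in $X\times Z$ as the graph of $\psi|_\Omega$, and let $e'$ be a convergent exponential map for this embedding. Write
$$(\id,\psi)\circ G=e'\Big(\sum u_\alpha t^\alpha\Big),\qquad u_\alpha\in H^0(\Omega,T(X\times Z)|_\Omega).$$
By assumption, the series converges outside a compact subset of $\Omega$. Embed $T(X\times Z)|_\Omega$ in a trivial bundle. By the maximum principle, the bounds in (d) on the boundary of a large relatively compact open set also hold inside it. So the series converges on $\Omega$. Hence $\psi\circ G$ converges, and so does $\psi$.
\end{proof}

Applied to $\phi_2\circ\phi_1^{-1}$, this proves the injectivity in Theorem \ref{t.main}.

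\section{Extension of a model near the ample divisor}\label{s.near}

\subsection{A differential system of finite type}

The next proposition is a variant of Hirschowitz's convergence theorem \cite{Hi}. We need it for arbitrary maps and nonreduced subspaces, so we give a proof.

\begin{proposition}\label{p.finite}
Let $S$ be a complex manifold and let $B$ be a ball centered at $0$ in a complex vector space. Let $\sD\subset B\times S$ be a closed submanifold, proper and flat over $B$, such that the projection $\mu:\sD\to S$ is a submersion. Let $D\subset S$ be the fiber over $0$, with ideal $J$. If a formal map $g:(D/S)_\infty\to Z$ satisfies
\begin{equation}\label{e.vanish}
H^0(D,g^*TZ\otimes J^k/J^{k+1})=0
\end{equation}
for some $k\geq1$, then $g$ converges.
\end{proposition}

\begin{proof}
Let $\sJ$ be the ideal of $\sD$, and let $\sD_j$ be defined by $\sJ^{j+1}$. The sheaves $\sJ^i/\sJ^{i+1}$ are locally free on $\sD$, so $\sD_j$ is proper and flat over $B$. By the existence of relative Douady spaces (\cite{Do}, \cite{Po}), there is a complex space $H_j$ whose $T$-valued points are the pairs of holomorphic maps
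$$b:T\to B,\qquad \gamma:T\times_B\sD_j\to Z.$$
If $T$ is an infinitesimal neighborhood of $0\in B$, then $T\times_B\sD_j$ projects into an infinitesimal neighborhood of $D$ in $S$. Composing with $g$, we obtain a formal section $s_j:(0/B)_\infty\to H_j$. Let $R_j$ be the local ring of $H_j$ at $s_j(0)$.

Let $\rho:H_k\to H_{k-1}$ be the restriction map. The kernel of its differential at $s_k(0)$ is the space in (\ref{e.vanish}). Hence $\rho^*:R_{k-1}\to R_k$ is surjective.

Let $b_i$ be the coordinates on $B$, let $\p_i=\p/\p b_i$, and let ${\bf e}_i$ be the corresponding basis vectors. For $h\in\sJ^{k+1}$ we have $\p_ih\in\sJ^k$, and modulo $\epsilon^2$,
$$h(b,\cdot)=h(b+\epsilon{\bf e}_i,\cdot)-\epsilon\,(\p_ih)(b+\epsilon{\bf e}_i,\cdot).$$
Thus, for any $T$-valued point $(b,\gamma)$ of $H_k$, the pullback of $\sD_{k-1}$ by $b+\epsilon{\bf e}_i$ is a subspace of the pullback of $\sD_k$ by $b$, both taken over $T\times{\rm Spec}\,\C[\epsilon]/(\epsilon^2)$. Restricting $\gamma$ to it defines a morphism
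$$H_k\times{\rm Spec}\,\C[\epsilon]/(\epsilon^2)\longrightarrow H_{k-1},$$
given on local rings by $\rho^*+\epsilon\delta_i$ for some $\delta_i:R_{k-1}\to R_k$. It sends $s_k(b)$ to $s_{k-1}(b+\epsilon{\bf e}_i)$, because both are induced by $g$. In other words,
\begin{equation}\label{e.delta}
\p_i(s_{k-1}^*w)=s_k^*(\delta_iw)\quad\mbox{for all } w\in R_{k-1}.
\end{equation}

Let $w=(w_1,\dots,w_q)$ generate the maximal ideal of $R_{k-1}$. As $\rho^*$ is surjective, there are $q$-tuples $F_i$ of convergent power series with $\delta_iw=\rho^*F_i(w)$. By (\ref{e.delta}), the formal series $x=s_{k-1}^*w$ satisfies
$$\p_ix=F_i(x),\qquad x(0)=0.$$
So $x(\lambda b)$ is the formal solution, vanishing at $\lambda=0$, of the holomorphic ordinary differential equation ${\rm d}x/{\rm d}\lambda=\sum b_iF_i(x)$ with parameter $b$. Therefore $x$ converges, and so does $s_{k-1}$.

This gives a holomorphic map from a neighborhood of $\{0\}\times D$ in $\sD$ to $Z$ which induces $g\circ\mu$. Composing with local sections of $\mu$, we see that $g$ converges.
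\end{proof}

\begin{corollary}\label{c.finite}
Every formal map from $(D/S)_\infty$ to a complex manifold converges in each of the following cases.
\begin{itemize}
\item[(i)] $D$ is an ample effective divisor on a connected projective manifold $S$ with $\dim S\geq2$.
\item[(ii)] $D$ is a smooth rational curve with ample normal bundle in a complex manifold $S$.
\end{itemize}
\end{corollary}

\begin{proof}
In (i), replace $D$ by a very ample multiple and let $\sD$ be the universal divisor over a ball in $|D|$. The scheme $D$ is projective and Cohen--Macaulay of positive pure dimension. By Serre duality and Serre vanishing,
\begin{equation}\label{e.Serre}
H^0(D,F(-kD))=0\quad\mbox{for } k\gg0
\end{equation}
for any vector bundle $F$ on $D$. In (ii), use the family of all small deformations of $D$. It is unobstructed, $\mu$ is submersive because the normal bundle is globally generated, and (\ref{e.vanish}) holds for large $k$ by ampleness.
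\end{proof}

\subsection{Convergence of the transversal jets}

For the rest of this section, we work in Set-up \ref{set.L} and fix a model $\phi:(A/\fX)_\infty\to(A'/X')_\infty$.

\begin{proposition}\label{p.jets}
For each $k$, the restriction of $\phi$ to the completion of $Y_k$ along $A$ is induced by a holomorphic map $\Phi_k$ from a neighborhood of $A$ in $Y_k$ to $X'$.
\end{proposition}

\begin{proof}
Let $f:S\to Y$ be the disjoint union of resolutions of the irreducible components of $Y$, each obtained by blowups with centers over the singular locus. Consider a component $S'$ of $S$ which is not mapped into $A$. It has dimension at least $2$, and it carries an effective divisor $F$, supported in $f^{-1}(A)$, with $-F$ relatively ample. If $s$ is the section defining $A$, then for large $l$ the divisor $l\,{\rm div}(f^*s)-F$ on $S'$ is ample and effective, with support $S'\cap f^{-1}(A)$. By Corollary \ref{c.finite} (i), every formal map from $(f^{-1}(A)/S)_\infty$ to a complex manifold converges.

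Fix $m\geq(k+1)\dim\fX$. The $m$-jets of maps $(\fX,f(p))\to X'$, with $p\in S$, form a complex manifold. The $m$-jet of $\phi$ is a formal map from $(f^{-1}(A)/S)_\infty$ to this manifold, so it converges.

It remains to descend to $Y_k$. The germ of $\Phi_k$ at a point of $A$ is determined by its Taylor series, so the problem is local. Take a chart in which $Y$ is a closed analytic subset, with ideal $I$, of an open set $W\subset\C^n$, and replace $S$ by the part lying over it. Let $h$ be a component of $\phi$ in a chart of $X'$. Let $\Gamma\subset S\times W$ be the $m$-th infinitesimal neighborhood of the graph of $f$. The projection $q:\Gamma\to W$ is proper, so $\sF=q_*\sO_\Gamma$ is coherent \cite{G60}. It contains $\sO_W/I'$, where $I'$ is the ideal of functions whose derivatives of order at most $m$ vanish on $Y$.

By the convergence of the $m$-jet,
$$u(p,x)=\sum_{|\alpha|\leq m}\frac{(\p^\alpha h)(f(p))}{\alpha!}\,(x-f(p))^\alpha$$
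is a holomorphic function on a neighborhood of $q^{-1}(A)$ in $\Gamma$. It is thus a section of $\sF$ near $A$. Its formal expansion along $q^{-1}(A)$ is $h\circ q$.

Let $a\in A$. Grauert's comparison theorem \cite{G60} identifies the completion $\widehat{\sF}_a$ with the space of formal functions on $\Gamma$ along $q^{-1}(a)$. Hence $u_a$ equals the image of the Taylor series of $h$ in $\widehat\sF_a$. The class of $u_a$ in the finite module $(\sF/(\sO_W/I'))_a$ vanishes after completion, so it vanishes by Krull's theorem. Therefore $u$ is a section of $\sO_W/I'$ near $A$, and it induces $h$ modulo $I'$.

Finally, $I'$ is contained in the symbolic power $I^{(m+1)}$, because $I'=I^{m+1}$ at nonsingular points of $Y$. A radical ideal in an $n$-dimensional regular local $\C$-algebra satisfies $I^{(nj)}\subset I^j$ for all $j$, by Hochster--Huneke \cite{HoHu}. Thus $I'\subset I^{k+1}$, and $u$ gives the required function on $Y_k$.
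\end{proof}

By Noether normalization, each component of $\Omega$ has a finite surjective morphism $z=(z_1,\dots,z_d)$ to $\C^d$, where $d\geq2$ is its dimension. This morphism is flat, so $z_*$ sends vector bundles to vector bundles. Fix $z$ on each component, and put
$$V_R=\{y\in\Omega\mid |z(y)|>R\},\qquad U_R=V_R\cup A,$$
using the Euclidean norm. The sets $U_R$ form a basis of neighborhoods of $A$ in $Y$.

\begin{proposition}\label{p.uniform}
For some $R$, the model $\phi$ is the restriction of a model $\Phi$ of $\fX|_{U_R}$.
\end{proposition}

\begin{proof}
Choose $R$ such that $\Phi_1$ is defined over $U_R$, has invertible differential there, and sends $U_R$ homeomorphically onto its image. It suffices to extend all $\Phi_k$ compatibly over this same set $U_R$.

Suppose that $\Phi_k$ has been extended. Its extensions to $Y_{k+1}$ over $V_R$ form a torsor under the vector bundle $\Phi_0^*TX'\otimes I_Y^{k+1}/I_Y^{k+2}$. By Proposition \ref{p.jets}, the map $\Phi_{k+1}$ is a section of this torsor over $V_r$ for some $r\geq R$. Let $r_0\geq R$ be the infimum of the radii to which this section extends. By the identity theorem, it extends to $V_{r_0}$.

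Suppose that $r_0>R$. A point of the sphere $|z|=r_0$ in $\C^d$ has a small ball around it over which both the torsor and the direct image of the vector bundle are trivial. There our section is a tuple of holomorphic functions on the outer side of the sphere. Since $d\geq2$, these functions extend across the point by the Hartogs--Levi theorem. The extended germs are unique, so they patch together along the compact sphere. This contradicts the choice of $r_0$.
\end{proof}

\section{Extension of a model across the affine part}\label{s.Hartogs}

The following Hartogs theorem is the main step. A formal neighborhood of a Stein manifold always has models. The point is to find one which matches a prescribed model at infinity.

\begin{theorem}\label{t.Hartogs}
Let $\fX$ be a formal manifold whose support $\Omega$ is a connected affine manifold of dimension $d\geq2$. Let $\Phi$ be a model of $\fX$ over the complement of a compact subset of $\Omega$. Then $\fX$ has a model which is equivalent to $\Phi$ outside some compact subset of $\Omega$.
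\end{theorem}

We fix some notation for the proof. Let $X'$ be the target of $\Phi$ and let $z:\Omega\to\C^d$ be a finite surjective morphism. Choose $R>0$ such that $\Phi$ is defined over the Stein open sets
$$O_i=\{y\in\Omega\mid |z_i(y)|>R\},\qquad 1\leq i\leq d.$$
Their union has compact complement. Put $E=T\fX|_\Omega$. Over $O_i$, identify $E$ with the restriction of $TX'$ by ${\rm d}\Phi$.

By Lemma \ref{l.exp}, choose an exponential map $e$ for $\fX$ and convergent exponential maps $e_i$ for $O_i\subset X'$. Over $O_i$, we have
$$\Phi\circ e=e_i\circ g_i,\qquad g_i(v)=v+\sum_{k\geq2}g_{i,k}(v),\quad g_{i,k}\in H^0(O_i,S^kE^*\otimes E).$$
The series $g_i$ may diverge. But $e_1=e_2\circ g_2\circ g_1^{-1}$, so
\begin{equation}\label{e.c}
g_2\circ g_1^{-1}=\id+c
\end{equation}
converges on $O_1\cap O_2$. The series $c$ has only terms of degree at least $2$.

Since $\Omega$ is Stein, there are sections $\xi_1,\dots,\xi_a$ of $E$ and $\lambda_1,\dots,\lambda_a$ of $E^*$ with $\sum\lambda_j(v)\xi_j=v$ for all $v\in E$. Put
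$$\ell=\sum t_j\xi_j\in H^0(\Omega,E)[[t]].$$

The vector bundles $z_*E$ and $z_*\sO_\Omega$ on $\C^d$ are trivial by Grauert's Oka principle \cite{G58}. Fix trivializations. A section of $E$ over $O_1$, or over $O_1\cap O_2$, is then a tuple of holomorphic functions of $z$, and has a Laurent expansion in $z_1$. Let $\Pi$ be the operator which keeps the negative powers of $z_1$. It has the following properties.
\begin{itemize}
\item[(P1)] If $v\in H^0(O_1,E)$, then $v-\Pi v$ extends to $\Omega$.
\item[(P2)] If $v\in H^0(O_2,E)$, then $\Pi v=0$ on $O_1\cap O_2$.
\end{itemize}

\begin{lemma}\label{l.normal}
There is a series $u=\ell+\sum_{|\alpha|\geq2}u_\alpha t^\alpha\in H^0(\Omega,E)[[t]]$ such that $w:=g_1(u)-\ell$ satisfies $\Pi w=w$.
\end{lemma}

\begin{proof}
For $|\alpha|\geq2$, the coefficient of $t^\alpha$ in $g_1(u)$ is $u_\alpha+r_\alpha$, where $r_\alpha\in H^0(O_1,E)$ depends only on the coefficients of $u$ of lower degree. By (P1), we can define $u_\alpha=\Pi r_\alpha-r_\alpha$ inductively.
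\end{proof}

\begin{lemma}\label{l.converge}
For each $i$, the series $g_i(u)$ converges on $O_i$.
\end{lemma}

\begin{proof}
On $O_1\cap O_2$, we have $g_2(u)=\ell+w+c(\ell+w)$ by (\ref{e.c}). The coefficients of $g_2(u)$ and of $\ell$ are holomorphic on $O_2$. Applying $\Pi$ and using (P2), we get
\begin{equation}\label{e.fixed}
w=-\Pi\,c(\ell+w).
\end{equation}
The series $g_1$ and $g_2$ no longer appear separately in this equation.

For $R<R_1<R_2$, let $P\subset\C^d$ be the domain
$$R_1<|z_1|,|z_2|<R_2,\qquad |z_j|<R_2\ \mbox{ for } j\geq3.$$
Let $\sB$ be the Banach space of bounded holomorphic sections of $z_*E$ on $P$, with the supremum norm $\|\cdot\|$ in the chosen trivialization. We use the same notation for sections of $z_*\sO_\Omega$.

The operator $\Pi$ is bounded on $\sB$. Indeed, Cauchy's formula bounds $\Pi v$ by a multiple of $\|v\|$ where $|z_1|\geq(R_1+R_2)/2$, and it bounds $v-\Pi v$ in the same way where $|z_1|\leq(R_1+R_2)/2$.

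Next we check that $c$ defines a holomorphic map near $0\in\sB$. Write $c(\ell)=\sum_{|\beta|\geq2}c_\beta t^\beta$, so that
$$c(v)=\sum_{|\beta|\geq2}\lambda_1(v)^{\beta_1}\cdots\lambda_a(v)^{\beta_a}\,c_\beta.$$
The identification of $H^0(O_1\cap O_2,E)$ with tuples of functions of $z$ is an isomorphism of Fr\'echet spaces. So the convergence of $c$ gives $\|c_\beta\|\leq M^{|\beta|}$ for some $M$. In our trivializations, the maps $\lambda_j$ and the multiplication $z_*\sO_\Omega\times z_*E\to z_*E$ have entire coefficients, which are bounded on $P$. Hence the term indexed by $\beta$ is a homogeneous polynomial on $\sB$ bounded by $(M'\|v\|)^{|\beta|}$, with $M'$ independent of $\beta$. Thus $c$ is holomorphic near $0\in\sB$ and vanishes there to second order.

By the implicit function theorem, (\ref{e.fixed}) has a holomorphic $\sB$-valued solution near $t=0$ which vanishes at $t=0$. A formal solution without constant term is unique, since (\ref{e.fixed}) determines each coefficient from those of lower degree. So $w$ is the Taylor series of this solution. As $R_1$ and $R_2$ are arbitrary, $g_1(u)=\ell+w$ converges on $O_1\cap O_2$.

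The coefficients of $g_1(u)$ are holomorphic on $O_1$. By the maximum principle in $z_2$, the series converges on $O_1$. For $i\geq2$, the identity $e_i(g_i(u))=e_1(g_1(u))$ shows that $g_i(u)$ converges on $O_1\cap O_i$. By the maximum principle in $z_1$, it converges on $O_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.Hartogs}]
Choose a subbundle $N\subset E$ with $E=T\Omega\oplus N$. Define $\Psi:(\Omega/N)_\infty\to\fX$ by
$$\Psi(v)=e\big(u(y;\lambda_1(v),\dots,\lambda_a(v))\big),\qquad v\in N_y.$$
This is the identity on $\Omega$, and its differential is the identity map $T\Omega\oplus N\to E$. So it is an isomorphism, and $\Psi^{-1}$ is a model of $\fX$. Over $O_i$, the map $\Phi\circ\Psi$ is obtained by substituting $t=\lambda(v)$ in $e_i(g_i(u))$. It converges by Lemma \ref{l.converge}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
Injectivity follows from Lemma \ref{l.max}. By Proposition \ref{p.uniform}, a model of $(A/\fX)_\infty$ extends to a model $\Phi$ over some $U_R$. Applying Theorem \ref{t.Hartogs} to each component of $\Omega$, we obtain a model over $\Omega$ which is equivalent to $\Phi$ over $V_{R'}$ for some $R'>R$. Lemma \ref{l.glue}, for the covering $Y=U_{R'}\cup\Omega$, gives the required model of $\fX$.
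\end{proof}

\begin{proof}[Proof of Corollary \ref{c.curve}]
Suppose that $\dim Y\geq2$. Choose a section of a sufficiently ample line bundle which vanishes on the singular locus and on the components of dimension at most $1$, but not identically on any other component. Its zero set $A$ satisfies Set-up \ref{set.L}, and $\dim A<\dim Y$. Apply Theorem \ref{t.main} and use induction on the dimension. For a manifold, use successive general hyperplane sections.
\end{proof}

The theorem also applies to vector bundles.

\begin{corollary}\label{c.bundle}
In Set-up \ref{set.L}, let $\fX=(Y/X)_\infty$ and let $\sE$ be a vector bundle on $\fX$. If its restriction to $(A/X)_\infty$ comes from a holomorphic vector bundle near $A$, then $\sE$ comes from a holomorphic vector bundle near $Y$.
\end{corollary}

\begin{proof}
Complete the total space of $\sE$ along $Y$. The given bundle is a model of this formal manifold along $A$, and it extends to a model $Z$ by Theorem \ref{t.main}. The projection $Z\to X$ and the zero section $X\to Z$ converge by Lemma \ref{l.max}. The normal bundle of the zero section is the required vector bundle.
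\end{proof}

\section{Approximation of formal equivalences}\label{s.approx}

In this section, $Y\subset X$ and $A$ are as in Theorem \ref{t.approx}. Let $D$ be an ample effective divisor on $Y$ with support $A$, and let $N$ be the normal bundle of $Y$.

\begin{lemma}\label{l.auto}
For each $k\geq1$, there is an integer $m$ with the following property. Every automorphism $\psi$ of $(A/X)_\infty$ which is the identity on $A_m$ extends to an automorphism of $(Y/X)_\infty$ which is the identity on $Y_k$.
\end{lemma}

\begin{proof}
Write $\widehat Y_j$ for the completion of $Y_j$ along $A$, and put $F_j=TX|_Y\otimes S^jN^*$. By (\ref{e.Serre}), there is $l_0\geq1$ such that
\begin{equation}\label{e.l0}
H^0(D,F_j(-lD))=0\quad\mbox{for } l\geq l_0,\ 0\leq j\leq k.
\end{equation}
Choose $m>k$ with $I_A^{m+1-k}\sO_Y\subset\sO_Y(-l_0D)$.

The map $\psi$ agrees with the inclusion on $l_0D$. If it does so on $lD$ with $l\geq l_0$, then the difference on $(l+1)D$ lies in $H^0(D,F_0(-lD))=0$. Hence $\psi$ is the identity on $\widehat Y_0$.

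Suppose that $\psi$ is the identity on $\widehat Y_{j-1}$, where $1\leq j\leq k$. The difference on $\widehat Y_j$ is a section of $F_j$ over $\widehat Y_0$. Its local coefficients are derivatives of order $j$ of $\psi-\id$, so it vanishes on $l_0D$. By (\ref{e.l0}), it is zero. Thus $\psi$ is the identity on $\widehat Y_k$.

Now suppose that $\psi|_{\widehat Y_j}$ extends to a map $Y_j\to X$, where $j\geq k$. The extensions of this map to $Y_{j+1}$ form a torsor under $F_{j+1}$. Its sections are the splittings of an exact sequence of vector bundles
$$0\to F_{j+1}\to F\to\sO_Y\to0,$$
and $\psi$ gives a splitting over $\widehat Y_0$. Since $\dim Y\geq2$, we have $H^i(Y,F(-lD))=0$ for $i\leq1$ and $l\gg0$. So $H^0(Y,F)=H^0(\widehat Y_0,F)$, as in \cite{Gt}, and the splitting extends to $Y$. By induction, $\psi$ extends to a formal map $(Y/X)_\infty\to X$. It is the identity on $Y_k$, and hence is an automorphism.
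\end{proof}

\begin{proof}[Proof of Theorem \ref{t.approx}]
Suppose that $Y$ has the approximation property. By Theorem \ref{t.main}, a formal isomorphism along $A$ is, up to a biholomorphic map of the target germ, the restriction of a formal isomorphism along $Y$. An approximation of the latter on $Y_k$ gives an approximation of the former on $A_k$.

Conversely, suppose that $A$ has the approximation property. Let $\phi$ be a formal isomorphism along $Y$. Fix $k\geq1$ and take $m$ from Lemma \ref{l.auto}. There is a biholomorphic map $G$ near $A$ which agrees with $\phi$ on $A_m$. Then $\phi^{-1}\circ G$ extends to an automorphism $\psi$ of $(Y/X)_\infty$ which is the identity on $Y_k$. The formal isomorphism $\phi\circ\psi$ agrees with $\phi$ on $Y_k$, and it is induced by $G$ along $A$. It converges along $Y$ by Lemma \ref{l.max}.
\end{proof}

\section{Families of curves through a point}\label{s.family}

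In Theorem \ref{t.family}, the surface $f(S)$ can have arbitrary singularities. We therefore work with the graph of $f$.

\begin{proof}[Proof of Theorem \ref{t.family}]
Let $F_1,F_2\subset S$ be fibers. Put $C_i=f(F_i)$ and $x=f(\sigma)$. Assume that $C_2$ satisfies the formal principle with convergence, and let $\phi:(C_1/X)_\infty\to(C_1'/X')_\infty$ be a formal isomorphism. All fibers are irreducible, so $\sigma+mF_i$ is ample for large $m$ by Nakai's criterion. Denote its support by $D_i=\sigma\cup F_i$.

Embed $S$ in $S\times X$ as the graph of $f$. Since $f(D_1)=C_1$, the map $\id_S\times\phi$ is a model of $(D_1/S\times X)_\infty$. By Theorem \ref{t.main}, there is a model
$$\Theta:(S/S\times X)_\infty\longrightarrow(S/Z)_\infty$$
such that $Z$ is identified with $S\times X'$ near $D_1$, and $\Theta=\id_S\times\phi$ along $D_1$. Consider the formal submersion
$$\chi=\pr_X\circ\Theta^{-1}:(S/Z)_\infty\to X.$$
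As Taylor series at the points of $D_1$, we have
\begin{equation}\label{e.chi}
\chi=\phi^{-1}\circ\pr_{X'}.
\end{equation}

The kernel of ${\rm d}\chi$ is a formal map to the Grassmannian bundle ${\rm Gr}(2;TZ)$. It converges along $D_1$ by (\ref{e.chi}), and hence along $S$ by Lemma \ref{l.max}. The resulting distribution is formally integrable, so it is a holomorphic foliation near $S$.

Near $y\in F_2$, let $w_y$ be a holomorphic submersion from $Z$ to $\C^{\dim X}$ defining this foliation. Near $f(y)$, choose a holomorphic map $r$ from $X$ to $S$ extending $(f|_{F_2})^{-1}$. Then
$$\phi_y=w_y\circ\Theta\circ(r,\id_X)$$
is a formal map on $(C_2/X)_\infty$ near $f(y)$. The derivatives of $w_y\circ\Theta$ in the directions of the factor $S$ vanish. So $w_y=\phi_y\circ\chi$ as Taylor series at the points of $F_2$ near $y$.

In particular, $\phi_y$ has invertible differential and is a local model of $(C_2/X)_\infty$. The transition maps between the $\phi_y$ are those between the $w_y$, so they converge. By Lemma \ref{l.glue}, the $\phi_y$ come from a model of $(C_2/X)_\infty$. Our assumption on $C_2$ now implies that each $\phi_y$ converges. Hence $\chi=\phi_y^{-1}\circ w_y$ converges along $F_2$.

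At the point $\sigma\cap F_2$, equation (\ref{e.chi}) shows that $\phi$ converges at $x$. Using (\ref{e.chi}) again, we see that $\chi$ converges along all of $\sigma$, and thus along $D_2$. By Lemma \ref{l.max}, it converges along $S$. Finally, (\ref{e.chi}) at the points of $F_1$ shows that $\phi$ converges along $C_1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c.lines}]
Let $\delta<n$ be the degree of $X$. The lines on $X$ through a point $x$ are parametrized by the common zeros of $\delta$ homogeneous polynomials in $\BP^n$. This set is connected, since $\delta\leq n-1$. So any two of its points are joined by a chain of irreducible projective curves. Over the normalization of each such curve, the family of lines satisfies the assumptions of Theorem \ref{t.family}. Consequently, if a line satisfies the formal principle with convergence, so does every line which meets it.

The manifold $X$ has Picard number $1$ and is covered by lines. Hence any two of its points are joined by a chain of lines (see \cite[IV.4.14]{Kl}). By Theorem \ref{t.HH}, some line satisfies the formal principle with convergence, and therefore all lines do. For linear subspaces of higher dimension, apply Theorem \ref{t.main} (ii) inductively.
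\end{proof}

\section{Examples}\label{s.examples}

We first give convergent examples whose normal bundles are far from semipositive.

\begin{example}\label{ex.negative}
Fix $c\geq1$. Let $X$ be any threefold containing $Y=\BP^1\times\BP^1$ with normal bundle $N=\sO(1,-c-1)$. A smooth curve in $|\sO(1,c+2)|$ is rational, and $N$ has degree $1$ on it. Its normal bundle in $X$ is therefore ample, and it satisfies the formal principle with convergence by Corollary \ref{c.finite} (ii). By Theorem \ref{t.main}, so does $Y$, and so does the support of every ample effective divisor on $Y$.

In particular, the diagonal $C\subset Y$ satisfies the formal principle with convergence. Its normal bundle is $\sO(2)\oplus\sO(-c)$. Since $Y\cdot C<0$, all small deformations of $C$ lie in $Y$. The line bundle $\sO(-Y)$ has a metric of positive curvature near $C$, so the logarithm of the norm of the canonical section of $\sO(Y)$ is plurisubharmonic there.

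The conclusion cannot be read off from the normal bundle of $C$. The total space of $\sO(2)\oplus\sO(-c)$ carries a nonzero fiberwise linear function $h$, and its zero section has the divergent formal automorphism
\begin{equation}\label{e.div}
v\longmapsto\Big(1+\sum_{k\geq1}k!\,h(v)^k\Big)v.
\end{equation}
\end{example}

Next, Theorem \ref{t.approx} carries Grauert's theorem over to curves which are not exceptional.

\begin{example}\label{ex.exceptional}
Let $Y\subset X$ be a connected compact smooth hypersurface with negative normal bundle and $\dim Y\geq2$. It is classical that $Y$ satisfies the formal principle with approximation. To recall why, contract $Y$ to a normal point by $\pi$, as in \cite{G62}. Near $Y$, the manifold $X$ is the blowup of the primary ideal $\pi_*\sO(-lY)$ for large $l$, and the same holds for any formally isomorphic $Y'\subset X'$. A formal isomorphism induces an isomorphism of the completed local rings matching these ideals. By Artin's theorem \cite{At}, the latter has convergent approximations of arbitrarily high order, and these lift to the blowups.

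By repeated use of Theorem \ref{t.approx}, a general complete intersection curve in $Y$ satisfies the formal principle with approximation. Its normal bundle has an ample subbundle with a negative quotient.
\end{example}

Finally, `ample' cannot be weakened to `base-point free and big' in Theorem \ref{t.main}.

\begin{example}\label{ex.sharp}
Let $Y$ be the blowup of $\BP^2$ at a point, with exceptional curve $F$, and let $H$ be the pullback of a line. Let $X$ be the total space of $N=\sO(2F-H)$. A smooth member of the very ample system $|3H-2F|$ is rational, and $N$ has degree $1$ on it. As in Example \ref{ex.negative}, the zero section $Y\subset X$ satisfies the formal principle with convergence.

Now take $A\in|H|$ disjoint from $F$. Near $A$, the bundle $N$ is $\sO_{\BP^2}(-1)$, so it carries a nonzero fiberwise linear function $h$. Then (\ref{e.div}) is a divergent automorphism of $(A/X)_\infty$.
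\end{example}

\end{document}
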